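\documentclass[12pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,booktabs,tabularx,float}
\usepackage[round,authoryear]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\IR}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\sD}{\mathcal D}
\newcommand{\sE}{\mathcal E}
\newcommand{\sF}{\mathcal F}
\newcommand{\sV}{\mathcal V}
\newcommand{\hull}{\operatorname{co}^{\oplus}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{The Optimal Number of\\ Complementary Information Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
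\maketitle

\begin{abstract}
A set of information sources can match a benchmark in every decision problem even though none of its members does. For finitely many states and a compact source set, \citet{Wang2026} shows that this happens exactly when a disclosed lottery over the sources Blackwell dominates the benchmark. The lottery may have infinite support. We determine how many sources it needs. With $m$ states and an arbitrary source set, some lottery over $N$ sources reproduces the benchmark up to Le Cam deficiency $CN^{-2/(m-1)}$, and deficiency $cN^{-2/(m-1)}$ can be unavoidable. The constants are absolute, and both bounds hold for every $m$ and $N$. If the set is compact and the benchmark has $k$ signals, exact dominance requires at most $m(k-1)$ sources, and this number is attained. We also extend the exact characterization, and its deficiency version, to standard Borel state spaces and arbitrary source sets. For Lipschitz sources on an $s$-dimensional cube of states, the optimal error with $N$ sources is of order $(\log N)^{-1/s}$.
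\end{abstract}

\section{Introduction}
\label{sec:intro}

A hospital may retire a general diagnostic panel because its catalog contains, for each clinical question, a specialized test that does at least as well. A lender may drop a broad credit report for the same reason. In both cases the catalog replaces the benchmark, although the right replacement changes with the question. Catalogs can be very large, and it is natural to ask how much of one is needed for this purpose.

\citet{Wang2026} characterizes when such a replacement is possible. A \emph{tagged mixture} selects a source by lottery and reports the selection along with the signal. Suppose that the state space is finite and that $P$ and $Q$ are compact sets of sources. Wang's Theorem~2 says that $P$ is at least as valuable as $Q$ in all decision problems exactly when each tagged mixture of $Q$ is a garbling of a tagged mixture of $P$. Wang's Theorem~4 identifies the largest payoff shortfall with the smallest simulation error. Both results allow the lottery to use infinitely many sources, and neither says what a given number of sources can achieve.

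Our main result answers this question. Let $v(P,q)$ be the largest amount by which a benchmark $q$ outperforms the best source in $P$, over problems with payoffs in $[0,1]$. Let $\delta_N(P,q)$ be the infimal Le Cam deficiency, relative to $q$, of a tagged mixture of $N$ members of $P$. With $m$ states, every $P$ and $q$ satisfy
\begin{equation*}
 v(P,q)\leq\delta_N(P,q)\leq v(P,q)+CN^{-2/(m-1)}.
 \tag{S}
\end{equation*}
The constant $C$ is absolute. The signal spaces are general, and $P$ need not be compact. For every $m$ and $N$, the last term is optimal up to an absolute factor. For example, suppose that there are two states and that $P$ matches $q$ in every problem. Then on the order of $\varepsilon^{-1/2}$ sources, chosen before the prior and payoffs are known, come within $\varepsilon$ of $q$ in all problems at once.

Two features of decision problems lead to (S). First, relatively few problems can be told apart by the values they assign to sources. For large $m$, this makes a random sample from an optimal lottery good enough. Second, problems can be bundled, so their value profiles form a convex set. Convexity allows us to discard half of the sources at a small cost, by repeatedly selecting the best source for the ``central'' problem that is not yet served. This argument covers small $m$, where the optimal rate can be faster than the sampling rate $N^{-1/2}$.

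We also strengthen the exact comparison. It holds on every standard Borel state space, and for every source set once limits of sources are admitted. When states and benchmark signals are both finite, we find the exact number of sources required. Finally, we obtain the counterpart of (S) for Lipschitz sources on a connected state space. Table~\ref{tab:overview} collects the results.

\begin{table}[H]
\centering
\caption{Worst-case number of sources in a dominating mixture. Each $\Theta(1)$ lies between two positive absolute constants, and $\varepsilon$ is small.}
\label{tab:overview}
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabularx}{\textwidth}{@{}Xlll@{}}
\toprule
Setting & Error & Number of sources & Result\\
\midrule
Standard Borel states & $0$ & No finite bound & Theorem~\ref{thm:general}\\
$m$ states, $k$ benchmark signals, compact $P$ & $0$ & $m(k-1)$ & Theorem~\ref{thm:exact}\\
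$m$ states & $\varepsilon$ & $(\Theta(1)/\varepsilon)^{(m-1)/2}$ & Theorem~\ref{thm:rate}\\
States in $[0,1]^s$, Lipschitz sources & $\varepsilon$ & $\exp\bigl((\Theta(1)/\varepsilon)^{s}\bigr)$ & Theorem~\ref{thm:continuum}\\
\bottomrule
\end{tabularx}
\end{table}

\paragraph{Relation to the Literature.} The closest work is \citet{Wang2026}, from which we take the model and the use of bundled problems. As noted there, the case of finitely many sources also follows from \citet{ChengBorgers2023}, and tagged mixtures appear in \citet{Jakobsen2021}. The pairwise theory is due to \citet{Blackwell1953} and \citet{LeCam1964}; for infinite state spaces see also \citet{Torgersen1991} and \citet{KhanYuZhang2024}. Theorem~\ref{thm:general} adapts the minimax argument of Le Cam and Wang. The additional ideas in this paper concern the number of sources.

The exponent $2/(m-1)$ is familiar from the approximation of convex functions, whose metric entropy was determined by \citet{Bronshtein1976}. The constants in that result, and in \citet{GuntuboyinaSen2013}, depend on the dimension. We need a version for value functions that is uniform in $m$, and we prove it by a smoothing argument in the spirit of Bronshtein's, using the envelope of \citet{Moreau1965}. \citet{NNR2020} obtain a similar uniformity for the approximation of one convex body by polytopes. \citet{KartowskyTal2019} find the same exponent for the mutual information lost by merging the outputs of a channel. They fix one prior and one objective, whereas our mixture must serve all problems and must be assembled from given sources.

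Sparsifying a mixture by sampling is Maurey's method \citep{Pisier1981}, which we combine with the chaining of \citet{Dudley1967}. Repeated halving comes from discrepancy theory, as in the work of \citet{Matousek1996} on zonotopes. Our halving step uses the center-of-gravity method of \citet{Levin1965} and \citet{Newman1965}. For a continuum of states, we adapt the coding by increments of \citet{KolmogorovTikhomirov1959} and match cell probabilities as in Carath\'eodory--Tchakaloff quadrature \citep[see][]{SchaeferUllrich2025}.

The model is in Section~\ref{sec:model}. Section~\ref{sec:blackwell} treats exact comparisons, and Section~\ref{sec:lecam} derives the optimal rates. Section~\ref{sec:conclusion} concludes. Three proofs are deferred to the appendix.

\section{The Model}
\label{sec:model}

\noindent\textbf{Sources, values, and deficiency.} The state space $\Omega$ is standard Borel and carries a reference prior $\bar\pi$, which is uniform if $\Omega$ is finite. A \emph{source} is a Markov kernel $p:\Omega\to\Delta(S)$ into a standard Borel signal space. We abbreviate $p(\cdot\mid\omega)$ to $p_\omega$.

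A \emph{decision problem} $D=(A,u,\pi)$ consists of a finite action set, a measurable utility $u:\Omega\times A\to[0,1]$, and a prior $\pi\ll\bar\pi$. Let $\sD$ be the class of these problems, and let $U(p,D)$ be the highest expected utility obtainable by acting on the signal of $p$. For finite $\Omega$, allowing compact action spaces changes none of the quantities below \citep[Lemma~3(i)]{Wang2026}. A \emph{source set} is any nonempty set $P$ of sources. Its value, and its \emph{shortfall} relative to a source $q$, are
\[
 U(P,D)=\sup_{p\in P}U(p,D),\qquad
 v(P,q)=\sup_{D\in\sD}\bigl[U(q,D)-U(P,D)\bigr].
\]
Constant utilities show that $v(P,q)\geq0$.

With $\TV(\mu,\nu)=\sup_E|\mu(E)-\nu(E)|$, the \emph{deficiency} of $p$ relative to $q$ is
\[
 \delta(p,q)=\inf_K\esssup_{\omega}\TV(K\circ p_\omega,q_\omega),
\]
where $K$ ranges over Markov kernels between the signal spaces. We say that $p$ \emph{Blackwell dominates} $q$, written $p\trianglerighteq q$, if some $K$ gives $K\circ p_\omega=q_\omega$ for $\bar\pi$-almost every $\omega$. If $\Omega$ is countable and $\bar\pi$ charges every state, then all priors are allowed and there are no exceptional states.

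\subsection{Posterior Distributions and Tagged Hulls}

Give $\Omega$ a compact metric topology that generates its sigma-algebra, as the Borel isomorphism theorem permits, and put $X=\Delta(\Omega)$. The law $\tau_p$ of the posterior induced by $p$ under $\bar\pi$ belongs to
\[
 \sE=\Bigl\{\tau\in\Delta(X)\Bigm|\int_X\gamma\,\tau(d\gamma)=\bar\pi\Bigr\},
\]
which is convex, compact, and metrizable in the weak topology. Every $\tau\in\sE$ comes from a source, obtained by disintegrating $\tau(d\gamma)\gamma(d\omega)$ given $\omega$. Signal and state are independent given the posterior, so sources with the same posterior law dominate each other. We identify such sources and regard $P$ as a subset of $\sE$.

Writing $w_a=u(\cdot,a)\,d\pi/d\bar\pi$, we have
\begin{equation}
 U(p,D)=\int_X\max_{a\in A}\Bigl(\int_\Omega w_a\,d\gamma\Bigr)\tau_p(d\gamma).
 \label{eq:value}
\end{equation}
This expression is affine in $\tau_p$. It is also continuous, since replacing each $w_a$ by a continuous function $w_a'$ changes it by at most $\sum_a\|w_a-w_a'\|_{L^1(\bar\pi)}$, uniformly on $\sE$. Conversely, differences of the integrands with continuous $w_a$ span a dense subspace of $C(X)$, by the lattice form of the Stone--Weierstrass theorem. Convergence in $\sE$ therefore means convergence of the value in each problem.

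Let $\overline P$ be the closure of $P$. For $\xi\in\Delta(\overline P)$, the \emph{tagged mixture} $p_\xi$ reports the pair $(p,\gamma)$ drawn from the joint law $\xi(dp)\tau_p(d\gamma)\gamma(d\omega)$. The tag $p$ is independent of the state, and
\[
 \tau_{p_\xi}=\int\tau_p\,\xi(dp),\qquad
 U(p_\xi,D)=\int U(p,D)\,\xi(dp)\leq U(P,D).
\]
The \emph{tagged hull} $\hull(P)$ is the set of these mixtures. The map $\xi\mapsto\tau_{p_\xi}$ is continuous and affine, and finite lotteries on $P$ are dense in $\Delta(\overline P)$. Hence $\hull(P)$ is the closed convex hull of $P$ in $\sE$. For compact $P$ and finite $\Omega$, this is Wang's definition. We write $\hull_N(P)$ for the mixtures of at most $N$ members of $P$ itself, and set
\[
 \delta_N(P,q)=\inf_{p\in\hull_N(P)}\delta(p,q).
\]

\subsection{Facts from Convexity}

We use four classical results.
\begin{enumerate}[label=(F\arabic*),leftmargin=3em]
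\item Let $Z$ be compact and convex, let $G$ be convex, and let $f:Z\times G\to\IR$ be affine in each argument and continuous in the first. Then $\min_Z\sup_Gf=\sup_G\min_Zf$ \citep{Fan1953}.
\item Each point in the convex hull of a compact connected subset of $\IR^n$ is a convex combination of at most $n$ of its points \citep{Fenchel1929}.
\item A closed half-space that contains the centroid of a convex body contains at least a fraction $1/e$ of its volume \citep{Grunbaum1960}.
\item The intersection of $[-1,1]^m$ with a $d$-dimensional linear subspace has $d$-dimensional volume at least $2^d$ \citep{Vaaler1979}.
\end{enumerate}

\section{Blackwell Comparisons}
\label{sec:blackwell}

\subsection{General States and Arbitrary Source Sets}

\begin{theorem}[General comparison of source sets]
\label{thm:general}
For every source set $P$ and source $q$,
\begin{equation}
 \min_{p\in\hull(P)}\delta(p,q)=v(P,q),
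 \label{eq:general}
\end{equation}
and some minimizer has a kernel attaining its deficiency. Consequently, for source sets $P,Q$, the following statements are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $U(P,D)\geq U(Q,D)$ for all $D\in\sD$.
\item Each member of $\hull(Q)$ is Blackwell dominated by a member of $\hull(P)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $v=v(P,q)$. Suppose a kernel simulates $q$ from $p\in\hull(P)$ with error at most $\varepsilon$ almost everywhere. Composing it with an optimal plan for $q$ gives $U(q,D)\leq U(p,D)+\varepsilon\leq U(P,D)+\varepsilon$. Thus $\delta(p,q)\geq v$.

For the converse, give the signal space $T$ of $q$ a compact metric topology that generates its sigma-algebra. Let $Z$ be the compact convex set of $\zeta\in\Delta(X\times T)$ whose first marginal lies in $\hull(P)$. Let $G$ be the convex set of continuous $g:\Omega\times T\to[0,\infty)$ with $\int\max_tg(\omega,t)\,\bar\pi(d\omega)\leq1$. The function
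\[
 f(\zeta,g)=\iint g(\omega,t)\,q_\omega(dt)\,\bar\pi(d\omega)
 -\iint g(\omega,t)\,\gamma(d\omega)\,\zeta(d\gamma,dt)
\]
satisfies the hypotheses of (F1).

Fix $g\in G$ and $\eta>0$. Choose a probability density $h\geq\max_tg(\cdot,t)$ with respect to $\bar\pi$. By uniform continuity, there are a finite $A\subseteq T$ and a measurable map $a:T\to A$ with $|g(\omega,t)-g(\omega,a(t))|\leq\eta$ everywhere. Consider $D=(A,g/h,h\bar\pi)\in\sD$, where $0/0=0$. The first term of $f$ is at most $U(q,D)+\eta$. For any $p\in P$, the second term equals $U(p,D)$ when $\zeta$ is the joint law of the reference posterior and an optimal action. Since $\eta$ is arbitrary, $\min_Zf(\cdot,g)\leq v$.

By (F1), one $\zeta\in Z$ satisfies $f(\zeta,g)\leq v$ for all $g\in G$. Disintegrate it as $\tau_p(d\gamma)K(dt\mid\gamma)$ with $p\in\hull(P)$, and apply $K$ to the posterior reported by $p$. Take $g(\omega,t)$ proportional to $h(\omega)b(t)$, where now $h\geq0$ and $0\leq b\leq1$ are arbitrary continuous functions. This gives
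\[
 \int_\Omega h(\omega)\Bigl[\int_Tb\,d(q_\omega-K\circ p_\omega)-v\Bigr]\bar\pi(d\omega)\leq0.
\]
For each $b$, the bracket is therefore nonpositive almost everywhere. Let $b$ run through a countable dense subset of $C(T,[0,1])$. The supremum of the inner integral is then the total variation distance, so $\TV(K\circ p_\omega,q_\omega)\leq v$ almost everywhere. This proves \eqref{eq:general} with attainment.

Statement (i) holds exactly when $v(P,q)=0$ for all $q\in\hull(Q)$. By what we have shown, this is (ii).
\end{proof}

Limits of sources cannot be omitted in (ii). If $q$ is informative and $P$ consists of the sources that erase its signal with probability $1/n$, $n\geq1$, then $v(P,q)=0$, but every lottery on $P$ loses information. For a singleton $P$, the theorem gives Le Cam's formula
\begin{equation}
 \delta(p,q)=\sup_{D\in\sD}\bigl[U(q,D)-U(p,D)\bigr].
 \label{eq:lecam}
\end{equation}

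\subsection{Benchmarks with Finitely Many Signals}

\begin{theorem}[Exact number of sources]
\label{thm:exact}
Suppose there are $m\geq2$ states, $P$ is compact, and $q$ has $k\geq2$ signals. Then the minimum in \eqref{eq:general} is attained by a mixture of at most $m(k-1)$ sources. For all such $m$ and $k$, there is an instance with $v(P,q)=0$ in which no mixture of fewer sources dominates $q$.
\end{theorem}

\begin{proof}
Put $n=m(k-1)$. The $m\times k$ matrices with unit row sums form an affine space of dimension $n$. Let $\Lambda_p$ be the convex set of such matrices that are garblings of $p$, and let $\Lambda_P=\bigcup_{p\in P}\Lambda_p$. By \citet[Lemma~5]{Wang2026}, $\Lambda_P$ is compact, and its convex hull is the set of $k$-signal garblings of members of $\hull(P)$. All the sets $\Lambda_p$ contain the matrix that always reports the first signal, so $\Lambda_P$ is connected. By (F2), an optimal simulation of $q$ can be written as $\sum_{i=1}^n\xi_iK_i\circ p_i$ with $p_i\in P$. The mixture $p_\xi$ implements it by applying $K_i$ after tag $i$.

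For sharpness, choose $q$ with positive entries and pairwise nonproportional columns $q^1,\ldots,q^k$. For instance, let its first row be proportional to $(1,\ldots,k)$ and its other rows be uniform. Put $w^t=q^t/\|q^t\|_2$ and $\ell(\lambda)=\sum_tw^t\cdot\lambda^t$. The Cauchy--Schwarz inequality gives $w^t\cdot q^t>w^{t'}\cdot q^t$ for $t'\neq t$. These inequalities persist for every source $p$ near $q$, and they make $p$ the unique maximizer of $\ell$ on $\Lambda_p$.

The level set of $\ell$ through $q$ has dimension $n-1$. Let $P=\{p_1,\ldots,p_n\}$ be the vertices of a small simplex in this level set with barycenter $q$. Forgetting the tag of the uniform mixture produces $q$, so $v(P,q)=0$. If $p_\xi\trianglerighteq q$, then $q=\sum_i\xi_i\lambda_i$ with $\lambda_i\in\Lambda_{p_i}$. Applying $\ell$ shows that $\lambda_i=p_i$ whenever $\xi_i>0$. Affine independence then forces $\xi_i=1/n$ for every $i$.
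\end{proof}

\section{Le Cam Comparisons}
\label{sec:lecam}

Theorem~\ref{thm:exact} shows that exact dominance admits no bound independent of the benchmark. Such a bound does exist once an error is tolerated. Until Section~\ref{sec:continuum}, there are $m\geq2$ states, and $d=m-1$. Define the worst-case cost of using only $N$ sources by
\[
 \sigma(m,N)=\sup_{P,q}\bigl[\delta_N(P,q)-v(P,q)\bigr].
\]

\begin{theorem}[Optimal rate]
\label{thm:rate}
There are absolute constants $c,C>0$ such that
\[
 c\,N^{-2/(m-1)}\leq\sigma(m,N)\leq C\,N^{-2/(m-1)}
 \qquad\text{for all }m\geq2,\ N\geq1.
\]
The lower bound holds already for a set $P$ of $2N$ three-signal sources and a benchmark in $\hull(P)$.
\end{theorem}

The proof gives $c=2^{-18}$ and $C=2^{33}$, values that we have not tried to optimize. In particular, if $P$ is at least as valuable as $Q$ in every problem, then $\delta_N(P,q)\leq CN^{-2/(m-1)}$ for every tagged mixture $q$ of $Q$. The proof rests on three lemmas.

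\subsection{Counting Decision Problems}

Measure the distance between problems by $\|D-D'\|=\sup_{p\in\sE}|U(p,D)-U(p,D')|$. An \emph{$\varepsilon$-net} is a set of problems that has a member within $\varepsilon$ of every problem. On $\IR^m$, we use the normalized inner product $\langle x,y\rangle=\frac1m\sum_\omega x_\omega y_\omega$ and its norm $|\cdot|$. Let $H$ be the $d$-dimensional subspace orthogonal to the constants. We represent a belief $\gamma$ by $x=m\gamma$, a point of the simplex $\Sigma=\{x\geq0\mid\sum_\omega x_\omega=m\}$.

\begin{lemma}[Nets of decision problems]
\label{lem:net}
Let $B=2^{16}$. For every $\varepsilon>0$, the class $\sD$ has an $\varepsilon$-net with at most $\exp\bigl((B/\varepsilon)^{d/2}\bigr)$ members.
\end{lemma}

\begin{proof}
One problem suffices if $\varepsilon\geq1$, so let $\varepsilon<1$. A problem determines the function $V(x)=\max_a\langle u(\cdot,a),x\rangle$ on $\Sigma$. Let $\sV$ be the set of these functions, with the supremum norm. Each $V\in\sV$ has, at each $x$, a subgradient $y\in H$ with $|y|\leq1/2$: subtract its mean from the payoff vector of an optimal action.

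Rounding coordinates up or down places every $x\in\Sigma$ within distance one of an integer point of $\Sigma$. There are $\binom{2m-1}{m}\leq4^d$ such points. Hence $Y=\Sigma+\{y\in H\mid |y|\leq1/2\}$ is covered by $4^d$ balls of radius $3/2$ in an affine space of dimension $d$. For $0<r\leq1$, the usual volume bound gives a set $Z_r$ that has a point within $r$ of each point of $Y$, with
\[
 \#Z_r\leq4^d(1+3/r)^d\leq(16/r)^d.
\]

Define the Moreau envelope $M_V(z)=\min_{x\in\Sigma}\{V(x)+\frac12|z-x|^2\}$. We claim that, for $V,W\in\sV$,
\begin{equation}
 \max_{z\in Z_r}|M_V(z)-M_W(z)|\leq\|V-W\|_\infty
 \leq\max_{z\in Z_r}|M_V(z)-M_W(z)|+\frac{r^2}2.
 \label{eq:envelope}
\end{equation}
The first inequality is immediate. For the second, fix $x\in\Sigma$, take a subgradient $y$ of $V$ at $x$ as above, and choose $z\in Z_r$ with $|x+y-z|\leq r$. For every $x'\in\Sigma$,
\begin{align*}
 V(x')+\tfrac12|z-x'|^2
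 &\geq V(x)+\tfrac12|z-x|^2+\langle x+y-z,x'-x\rangle+\tfrac12|x'-x|^2\\
 &\geq V(x)+\tfrac12|z-x|^2-\tfrac12r^2.
\end{align*}
Since $M_W(z)\leq W(x)+\frac12|z-x|^2$, we obtain $V(x)-W(x)\leq M_V(z)-M_W(z)+r^2/2$. Exchanging $V$ and $W$ proves \eqref{eq:envelope}.

Now consider a subset of $\sV$ of diameter at most $2t$, where $t\leq1$. At each $z\in Z_{\sqrt t}$, its envelopes take values in an interval of length $2t$. Divide each of these intervals into four equal parts. By \eqref{eq:envelope}, this splits the subset into at most $4^{(256/t)^{d/2}}$ pieces of diameter at most $t$. Start from $\sV$, which has diameter one, and apply this step with $t=2^{-1},\ldots,2^{-J}$, where $\varepsilon/4<2^{-J}\leq\varepsilon/2$. The final pieces have diameter at most $\varepsilon/2$, and the logarithm of their number is at most
\[
 \log4\sum_{j=1}^J(256\cdot2^j)^{d/2}\leq5(1024/\varepsilon)^{d/2}.
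\]

The value $U(p,D)$ is the expectation of $V$ at the posterior formed from $\pi$. With $\pi$ fixed, changing $V$ within a piece therefore changes the value by at most $\varepsilon/2$. With $u$ fixed, changing $\pi$ to $\pi'$ changes it by at most $\TV(\pi,\pi')\leq\frac12|m\pi-m\pi'|$. The set $Z_{\varepsilon/2}$ divides the priors into at most $(32/\varepsilon)^d$ cells of total-variation diameter at most $\varepsilon/2$. Choose one problem for each pair of a piece and a cell. This is an $\varepsilon$-net, and the logarithm of its size is at most
\[
 5(1024/\varepsilon)^{d/2}+d\log(32/\varepsilon)\leq6(1024/\varepsilon)^{d/2}\leq(B/\varepsilon)^{d/2}.\qedhere
\]
\end{proof}

\subsection{Discarding Sources}

In the next lemma, coordinates stand for sources and vectors stand for value profiles of problems.

\begin{lemma}[Halving a lottery]
\label{lem:halving}
Let $n\geq2$ and $\varepsilon>0$. Suppose a nonempty compact convex set $\sF\subseteq\IR^n$ is covered by at most $e^{n/20}$ translates of $[-\varepsilon,\varepsilon]^n$. For every probability vector $\xi$, there is a probability vector $\xi'$ with at most $n/2$ nonzero coordinates such that
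\[
 (\xi-\xi')\cdot f\leq40\varepsilon\qquad\text{for all }f\in\sF.
\]
\end{lemma}

\begin{proof}
We may assume that $\xi$ is not a point mass, so each functional $L_i(f)=\xi\cdot f-f_i$ is nonzero. The convex body $G_0=\sF+[-20\varepsilon,20\varepsilon]^n$ satisfies
\[
 \vol G_0\leq e^{n/20}(42\varepsilon)^n\leq e^{n/10}(40\varepsilon)^n.
\]
Given $G_{j-1}$, let $i_j$ index a largest coordinate of its centroid, and put $G_j=G_{j-1}\cap\{L_{i_j}\geq0\}$. The centroid lies in $\{L_{i_j}\leq0\}$, so (F3) gives $\vol G_j\leq(1-1/e)\vol G_{j-1}$. Stop at step $J=\lfloor n/2\rfloor$, or at an earlier step $J$ if the volume becomes zero. Because $(1-1/e)^{\lfloor n/2\rfloor}\leq e^{-n/(3e)}<e^{-n/10}$, in both cases $\vol G_J<(40\varepsilon)^n$.

If some $f\in\sF$ had $L_{i_j}(f)\geq40\varepsilon$ for all $j\leq J$, then $G_J$ would contain the cube $f+[-20\varepsilon,20\varepsilon]^n$, whose volume is too large. Thus $\min_{j\leq J}L_{i_j}(f)\leq40\varepsilon$ for all $f\in\sF$. Applying (F1) to lotteries on $\{i_1,\ldots,i_J\}$ gives $\xi'$.
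\end{proof}

The lower bound uses sources that are equally good in one problem, and of which any subset can be favored by a small change of payoffs.

\begin{lemma}[Independent specialists]
\label{lem:specialists}
Let $n\geq1$ and $\beta_n=(2n)^{-2/d}/6480$. There are three-signal sources $p_1,\ldots,p_n$, a number $b$, and problems $D_I$ with the uniform prior, one for each $I\subseteq\{1,\ldots,n\}$, such that
\[
 U(p_i,D_I)=b+\beta_n\ind_{\{i\in I\}}\qquad\text{for all }i\text{ and }I.
\]
\end{lemma}

The construction is given in Appendix~\ref{app:specialists}.

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
\emph{Lower bound.} Let $P$ consist of $2N$ specialists, and let $q$ be their uniform tagged mixture, so that $v(P,q)=0$. Given a lottery $\xi$ on at most $N$ of them, let $I$ index the unused sources. By \eqref{eq:lecam},
\[
 \delta(p_\xi,q)\geq U(q,D_I)-U(p_\xi,D_I)\geq\tfrac12\beta_{2N}\geq2^{-18}N^{-2/d}.
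\]

\emph{Reduction of the upper bound.} Fix $P$, $q$, and $\eta>0$. A minimizer in \eqref{eq:general} is a limit of finite mixtures of members of $P$. Their values converge in each problem, and Lemma~\ref{lem:net} makes the convergence uniform on $\sD$. Hence some finite lottery $\xi$ on $P$ satisfies $U(q,D)-U(p_\xi,D)\leq v(P,q)+\eta$ for all $D$. In view of \eqref{eq:lecam}, it remains to find a lottery $\xi'$ on at most $N$ of the same sources with
\begin{equation}
 \sup_{D\in\sD}\bigl[U(p_\xi,D)-U(p_{\xi'},D)\bigr]\leq CN^{-2/d}.
 \label{eq:target}
\end{equation}

\emph{The case $d\leq7$.} Suppose the current lottery uses sources $p_1,\ldots,p_n$ with $n>N$. Let $\sF$ be the closure of $\{(U(p_i,D))_{i\leq n}\mid D\in\sD\}$. This set is convex, because any weighted average of two value profiles is the profile of the corresponding weighted direct sum of problems \citep[Lemma~3(ii)]{Wang2026}. By Lemma~\ref{lem:net}, we can apply Lemma~\ref{lem:halving} with $\varepsilon=B(20/n)^{2/d}\leq400Bn^{-2/d}$. This at least halves the support and loses at most $16000Bn^{-2/d}$ in any problem. Repeat until at most $N$ sources remain. Read backward, the support sizes at which halving takes place exceed $N,2N,4N,\ldots$. The total loss is at most
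\[
 \frac{16000B}{1-2^{-2/7}}\,N^{-2/d}\leq2^{33}N^{-2/d}.
\]

\emph{The case $d\geq8$.} Put $t_j=2^jBN^{-2/d}$. If $t_0\geq1$, then \eqref{eq:target} is trivial. Otherwise, let $J$ be the first index with $t_J\geq1$. Lemma~\ref{lem:net} provides $t_j$-nets $\mathcal N_j$, $0\leq j\leq J$, with
\[
 \log\#\mathcal N_j\leq N2^{-jd/2}\leq N16^{-j},
\]
where $\mathcal N_J$ is a singleton. Let $\xi'$ be the empirical distribution of $N$ independent draws from $\xi$, and put $\Gamma(D)=U(p_\xi,D)-U(p_{\xi'},D)$. For each $D$, choose $D_j\in\mathcal N_j$ within $t_j$ of $D$. Then
\[
 \Gamma(D)\leq2t_0+\sum_{j=0}^{J-1}\bigl[\Gamma(D_j)-\Gamma(D_{j+1})\bigr]+\Gamma(D_J).
\]
The last term does not depend on $D$ and has mean zero. Since $\|D_j-D_{j+1}\|\leq3t_j$, Hoeffding's lemma shows that the $j$th increment is centered and sub-Gaussian with variance proxy $9t_j^2/N$. As $D$ varies, at most $\exp(2N16^{-j})$ pairs $(D_j,D_{j+1})$ occur. The expected maximum of the $j$th increment is therefore at most
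\[
 \sqrt{2\cdot\frac{9t_j^2}{N}\cdot2N16^{-j}}=6t_02^{-j}.
\]
Summing gives $\E\sup_D\Gamma(D)\leq14t_0=14BN^{-2/d}$, so some realization of $\xi'$ satisfies \eqref{eq:target}.
\end{proof}

\subsection{One Selection for All Benchmarks}

The $N$ sources in Theorem~\ref{thm:rate} depend on the benchmark. A single selection $P_0\subseteq P$ that serves every benchmark matched by $P$ must, in particular, serve every member of $P$. This requires exponentially more sources.

\begin{proposition}[Benchmark-independent selections]
\label{prop:selection}
For all $m\geq2$ and $N\geq2$, the quantity
\[
 \sup_P\ \inf_{P_0\subseteq P,\ 1\leq\#P_0\leq N}\ \sup_{D\in\sD}\bigl[U(P,D)-U(P_0,D)\bigr]
\]
lies between two positive absolute multiples of $(\log N)^{-2/(m-1)}$.
\end{proposition}

See Appendix~\ref{app:selection} for the proof.

\subsection{A Continuum of States}
\label{sec:continuum}

The lower bound in Theorem~\ref{thm:rate} stays above $c/4$ as long as $N\leq2^{m-1}$. A rate for infinite state spaces must therefore rely on some regularity. Let $\Omega$ be a compact connected metric space of diameter one, and let $\bar\pi$ have full support. Call a source \emph{Lipschitz} if
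\[
 \TV(p_\omega,p_{\omega'})\leq\dist(\omega,\omega')\qquad\text{for all }\omega,\omega'.
\]
For Lipschitz $p$ and $q$, the error $\TV(K\circ p_\omega,q_\omega)$ is $2$-Lipschitz in $\omega$, so deficiency controls it in every state. Let $\sigma(\Omega,N)$ be the supremum of $\delta_N(P,q)-v(P,q)$ over Lipschitz benchmarks and sets of Lipschitz sources. Let $\rho_n$ be the smallest radius for which $n$ closed balls cover $\Omega$.

\begin{theorem}[Optimal rate for Lipschitz sources]
\label{thm:continuum}
For every $n\geq1$,
\[
 \sigma(\Omega,32^n)\leq20\rho_n
 \qquad\text{and}\qquad
 \sigma(\Omega,2^n)\geq2^{-21}\rho_n.
\]
In particular, if $\Omega=[0,1]^s$ with the maximum metric and $N\geq2$, then $\sigma(\Omega,N)$ lies between two positive absolute multiples of $(\log N)^{-1/s}$.
\end{theorem}

The proof, in Appendix~\ref{app:continuum}, embeds $n+1$ states in $\Omega$ to obtain the lower bound. It depends on the constant in Theorem~\ref{thm:rate} being independent of the number of states.

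\section{Conclusion}
\label{sec:conclusion}

The equivalence between the value of a source set and dominance by a tagged mixture holds on general state spaces. The size of the state space determines how many sources the mixture needs. With $m$ states, the worst-case number at tolerance $\varepsilon$ is $(\Theta(1)/\varepsilon)^{(m-1)/2}$, however large the catalog or its signal spaces may be. With Lipschitz sources on a connected space, it is exponential in a covering number of that space. The count in Theorem~\ref{thm:exact} is exact. The rates are optimal up to absolute factors, whose best values we have not determined.

\appendix
\section{Omitted Proofs}

\subsection{Proof of Lemma~\ref{lem:specialists}}
\label{app:specialists}

Use ordinary $d$-dimensional volume on $H$. The ball $\{x\in H\mid |x|\leq r\}$ has Euclidean radius $r\sqrt m$, so its volume is at most $(2\pi em/d)^{d/2}r^d\leq(6r)^d$. By (F4), the set
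\[
 \{x\in H\mid \|x\|_\infty\leq1,\ |x|\geq1/6\}
\]
has volume at least $2^d-1\geq1$. Put $r=(2n)^{-1/d}/6$. Fewer than $2n$ balls of radius $r$ cannot cover this set. We can therefore choose $x^1,\ldots,x^n$ in it successively so that the $2n+1$ points of $A=\{0,\pm x^1,\ldots,\pm x^n\}$ are at least $r$ apart.

Let $t_i=1/(36|x^i|^2)\in(0,1]$, and define
\[
 p_i(\pm\mid\omega)=\tfrac12t_i(1\pm x^i_\omega),\qquad p_i(0\mid\omega)=1-t_i.
\]
Under the uniform prior, the signals $\pm$ each have probability $t_i/2$ and induce the beliefs $(1\pm x^i)/m$. The signal $0$ leaves the prior unchanged.

For $y\in A$, let the bonus $\alpha_I(y)$ equal $r^2|y|^2$ if $y=\pm x^i$ for some $i\in I$, and zero otherwise. Consider the action set $A$ with utility
\[
 \tilde u(\omega,y)=2y_\omega-|y|^2+\alpha_I(y)\in[-3,2].
\]
At the belief $(1+x)/m$, where $x\in A$, action $y$ earns $|x|^2-|x-y|^2+\alpha_I(y)$. Bonuses lie in $[0,r^2]$, so $y=x$ is optimal. The value of $p_i$ is thus
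\[
 t_i|x^i|^2\bigl(1+r^2\ind_{\{i\in I\}}\bigr)=\tfrac1{36}\bigl(1+r^2\ind_{\{i\in I\}}\bigr).
\]
Let $D_I$ have utility $(\tilde u+3)/5$. The coefficient of the indicator becomes $r^2/180=\beta_n$.\qed

\subsection{Proof of Proposition~\ref{prop:selection}}
\label{app:selection}

For $\varepsilon=B(\log N)^{-2/d}$, Lemma~\ref{lem:net} gives an $\varepsilon$-net with at most $N$ problems. Retain an $\varepsilon$-optimal member of $P$ for each of them. The loss in any problem is at most $3\varepsilon$.

For the lower bound, put $n=\lfloor8\log N\rfloor+1\leq10\log N$, and arrange $2n$ specialists in $n$ pairs. A vector $\theta\in\{0,1\}^n$ selects one specialist from each pair. Let $p^\theta$ be the uniform tagged mixture of those selected, and let $D^\theta$ be the problem that favors them. Then
\[
 U(p^\theta,D^\theta)-U(p^{\theta'},D^\theta)=\frac{\beta_{2n}}n\,\#\{i\mid\theta_i\neq\theta_i'\}.
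\]
Let $P$ consist of all the sources $p^\theta$. By Hoeffding's inequality, a Hamming ball of radius $n/4$ contains at most a fraction $e^{-n/8}<1/N$ of $\{0,1\}^n$. For any $N$ retained vectors, some $\theta$ therefore differs from each in more than $n/4$ coordinates. The loss in $D^\theta$ is at least $\beta_{2n}/4$, which is at least a positive absolute multiple of $(\log N)^{-2/d}$.\qed

\subsection{Proof of Theorem~\ref{thm:continuum}}
\label{app:continuum}

\emph{Upper bound.} Let $F$ consist of $n$ distinct centers of closed balls of radius $\rho=\rho_n$ that cover $\Omega$. Since $\Omega$ is connected, so is the intersection graph of these balls. Choose a spanning tree with root $o$. Its edges have length at most $2\rho$, and the unit diameter of $\Omega$ implies $\rho\geq1/(2n)$. The claim is then trivial for $n=1$, so assume $n\geq2$.

Restricting all sources to $F$ does not increase the shortfall. Indeed, take a problem on $F$ and disjoint balls of radius $\eta$ around its states. Spread the prior mass of each state over its ball in proportion to $\bar\pi$, keeping that state's payoffs. The new problem belongs to $\sD$, and the value of each Lipschitz source changes by at most $\eta$. By Theorem~\ref{thm:rate}, for any $\eta>0$ there is thus a finite lottery $\xi$ on $P$ whose deficiency relative to $q$ on $F$ is at most $v(P,q)+\eta$.

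Represent posteriors under the uniform prior on $F$ by $x=n\gamma\in[0,n]^F$, and put
\[
 R(x)=\frac1n\sum_{\{\omega,\omega'\}\text{ an edge}}|x_\omega-x_{\omega'}|.
\]
Let $h(x)$ be the first of $\rho,2\rho,4\rho,\ldots$ that is at least $R(x)$. Since $R\leq n$ and $2^{2n-1}\rho\geq n$, the function $h$ takes at most $2n$ values. Partition the posteriors into cells according to $h(x)$ and the integers
\[
 z_\omega=\bigl\lfloor(x_\omega-x_o)/h(x)\bigr\rfloor,\qquad\omega\in F.
\]
The vector $z$ is determined by its $n-1$ increments along the tree, whose absolute values sum to at most $2n$. The number of cells is therefore at most
\[
 2n\cdot2^{n-1}\binom{3n-1}{n-1}\leq32^n.
\]
If $x$ and $x'$ share a cell, every coordinate of $x-x'$ is within $h(x)$ of the root coordinate. These coordinates sum to zero, so $\|x-x'\|_\infty\leq2h(x)$.

By Carath\'eodory's theorem, some lottery $\xi'$ on at most $32^n$ of the same sources gives each cell the same probability as $\xi$ does. The coordinate $x_\omega$ is the density of the signal in state $\omega$ with respect to its unconditional law. Hence the expectation of $|x_\omega-x_{\omega'}|$ under $p_\xi$ is twice a total variation distance, and is at most $4\rho$ along an edge. It follows that $\E R\leq4\rho$ and $\E h\leq\rho+2\E R\leq9\rho$.

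For a problem on $F$, the integrand in \eqref{eq:value} is $\max_a\sum_\omega\pi(\omega)u(\omega,a)x_\omega$, which is $1$-Lipschitz for $\|\cdot\|_\infty$. Comparing cell by cell, the values of $p_\xi$ and $p_{\xi'}$ differ by at most $2\E h\leq18\rho$. By \eqref{eq:lecam}, the deficiency of $p_{\xi'}$ relative to $q$ on $F$ is at most $v(P,q)+\eta+18\rho$. Using the same kernels on all of $\Omega$ adds at most $2\rho$. Letting $\eta\to0$ proves the upper bound.

\emph{Lower bound.} Given at most $n$ points, some point of $\Omega$ is at distance at least $\rho$ from all of them. We can therefore choose a set $F$ of $n+1$ points that are at least $\rho$ apart. Put $N=2^n$, and take $2N$ specialists $p_i$ on $F$. Let $\lambda(\omega)=\max\{0,\rho/2-\dist(\omega,F)\}$. When $\lambda(\omega)>0$, the state $\omega$ has a unique nearest point $\kappa(\omega)\in F$. Define $\tilde p_i$ to report a draw from $p_i(\cdot\mid\kappa(\omega))$ with probability $\lambda(\omega)$, and a blank signal otherwise.

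Each $\tilde p_i$ is Lipschitz. If $\lambda$ vanishes at $\omega$ or $\omega'$, or if $\kappa(\omega)=\kappa(\omega')$, the total variation distance is $|\lambda(\omega)-\lambda(\omega')|$. Otherwise it is at most
\[
 \lambda(\omega)+\lambda(\omega')=\rho-\dist(\omega,\kappa(\omega))-\dist(\omega',\kappa(\omega'))\leq\dist(\omega,\omega').
\]
On $F$, the source $\tilde p_i$ is a tagged mixture of $p_i$, with weight $\rho/2$, and an uninformative source. All value differences between specialists are thus multiplied by $\rho/2$. Let $P$ consist of the sources $\tilde p_i$, and let $q$ be their uniform mixture, so that $v(P,q)=0$. Deficiency on $\Omega$ is at least deficiency on $F$. The lower-bound argument for Theorem~\ref{thm:rate}, with $d=n$, gives
\[
 \delta_N(P,q)\geq\tfrac\rho2\cdot2^{-18}N^{-2/n}=2^{-21}\rho.
\]

For the cube, comparing volumes and using a regular grid give $\frac12n^{-1/s}\leq\rho_n\leq n^{-1/s}$. The last assertion follows because $\sigma(\Omega,N)$ is at most one and is nonincreasing in $N$.\qed

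\end{document}
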